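\documentclass{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{mathtools}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand\R{\mathbb{R}}
\newcommand\B{\mathbb{B}}
\newcommand\CK{\mathcal{K}}
\newcommand\jel{\mathcal{E}_J}
\newcommand\norm[1]{\| #1 \|}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}

\title[Inscribed $k$-Ellipsoids and the John Asymmetry]{A Short Proof of the John Asymmetry Bound for Inscribed $k$-Ellipsoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{John ellipsoid, $k$-Ellipsoid, John decomposition, John asymmetry}
\subjclass[2020]{Primary 52A40; Secondary 52A38}

\begin{document}

\begin{abstract}
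Brandenberg and Grundbacher bounded the volume of the $k$-ellipsoids inside a convex body in John position in terms of its John asymmetry. We give a short proof of their theorem, including the equality case and the exact range of tightness, that relies only on John's theorem. One argument handles the equality case of both parts of the bound, and one configuration of at most $k+2$ vectors shows tightness in the entire range. For the small asymmetries at which the bound is not tight, the same method yields the optimal bound whenever $k \leq n-2$.
\end{abstract}

\maketitle

\section{Introduction and Notation}

The largest ellipsoid inside a convex body controls much of the geometry of the body. The classical instance is John's result \cite{Jo} that enlarging this ellipsoid about its center by the factor $n$ covers the body. Ball \cite{Ball} studied how it restricts the inscribed ellipsoids of lower dimension. As often happens, the answer improves for symmetric bodies, and one would like to interpolate between the two cases by a measure of asymmetry (cf.~\cite{BrKo}). Brandenberg and Grundbacher \cite{BrGr} found such an interpolation. Our aim is to simplify its proof.

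Let $\CK^n$ be the set of \emph{convex bodies} (compact, convex, with interior points) in $\R^n$. The symbols $\norm{\cdot}$, $\B^n$, and $\vol_k$ stand for the Euclidean norm, its unit ball, and the $k$-dimensional volume, and $[m] \coloneqq \{1,\ldots,m\}$. The \emph{John ellipsoid} $\jel(K)$ of $K \in \CK^n$ is the ellipsoid of largest volume in $K$, and $K$ is in \emph{John position} if $\jel(K) = \B^n$. The \emph{John asymmetry} $s_J(K)$ of such a body is the least $s > 0$ with $K \subset -sK$. It lies in $[1,n]$ because $\B^n \subset K \subset n\B^n$.

By \cite[Proposition~4]{Ball}, no $k$-ellipsoid in a body in John position has more volume than a $k$-ball of radius $\sqrt{n(n+1)/(k(k+1))}$. For the cube, Ivanov \cite{Iv} obtained the optimal radius $\sqrt{n/k}$. Both bounds are contained in the following result, which is \cite[Theorem~1.4]{BrGr}.

\begin{theorem} \label{thm:main}
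Let $k \in [n-1]$, $s \in [1,n]$, and
\[
    \mu \coloneqq \min \left\{ \frac{s+1}{2}, \frac{n+1}{k+1} \right\},
    \qquad
    r \coloneqq \sqrt{\frac{n\mu}{k}}.
\]
If $K \in \CK^n$ is in John position with $s_J(K) = s$, then every $k$-ellipsoid $E \subset K$ satisfies
\[
    \vol_k(E) \leq \vol_k(r \B^k).
\]
Equality holds if and only if
\begin{enumerate}[(i)]
\item $E$ is a Euclidean $k$-ball of radius $r$, and
\item $c^T x = n(\mu-1)$ for all $x \in E$, where $c$ is the center of $E$.
\end{enumerate}
For given $n$, $k$, and $s$, the bound is best possible if and only if $s \notin (1,1+\frac{2}{n})$.
\end{theorem}

The proof in \cite{BrGr}, which is the only one we know of, treats the two terms of the minimum separately. For the second term it follows Ball's argument, which rests on an inequality for double sums \cite[Lemma~5]{Ball}, and determines the equality case of that inequality. For the first term it balances two estimates that depend on $\norm{c}$. Tightness comes from three different sources: the outer radii of regular polytopes \cite{Br} and polarity for $s = 1$, a family of John decompositions with more than $2^{n-1}$ vectors for intermediate $s$, and truncated simplices for large $s$.

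Our proof, given in Section~\ref{sec:main}, works with the slacks of $c$ in the supporting inequalities of $K$ at its contact points with $\B^n$. The first term of the minimum then takes one line, in which $\norm{c}$ does not appear. For the second term we keep Ball's two estimates and his idea of centering the contact points, but we weight the points by their slacks \emph{before} applying the Cauchy--Schwarz inequality. Their barycenter is then exactly $-c/n$, so neither the double sum nor its equality case is needed. In both cases equality forces the non-zero slacks to coincide, and we deduce (ii) from this as in \cite{BrGr}. The largest saving concerns tightness. It is enough to prescribe the \emph{projections} of the contact points to $\R^{k+1}$, and the vertices of a single simplex serve for all $s \notin (1,1+\frac{2}{n})$.

For $s \in (1,1+\frac{2}{n})$, the optimal bound is determined in \cite{BrGr} only for $n=2$, and a candidate is proposed for higher dimensions. Our proof of non-tightness gives an explicit smaller bound. In Section~\ref{sec:small}, which is not needed for Theorem~\ref{thm:main}, we show that this bound is optimal for $k \leq n-2$. It exceeds the proposed value (see Remark~\ref{rem:candidate}).

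\begin{theorem} \label{thm:small}
Let $k \in [n-2]$ and $s \in (1,1+\frac{2}{n})$. The maximal volume of a $k$-ellipsoid contained in some $K \in \CK^n$ in John position with $s_J(K) = s$ is
\[
    \vol_k \left( \sqrt{\frac{n}{k} \left( 1 + \frac{n(s-1)^2}{4} \right)} \, \B^k \right).
\]
\end{theorem}

We end the introduction with the remaining conventions and the one result that our proofs take from the literature. We write $e^1,\ldots,e^n$ for the standard basis, $I_n$ for the identity matrix, $\tr$ for the trace, and $\bd$ for the boundary. For $\ell \leq n$, we identify $\R^\ell$ with the span of $e^1,\ldots,e^\ell$. The following characterization is due to John \cite{Jo}; for the sufficiency see \cite[Proposition~1]{Ball}.

\begin{proposition} \label{prop:john}
A body $K \in \CK^n$ with $\B^n \subset K$ is in John position if and only if there are unit vectors $u^1,\ldots,u^m \in \bd(K)$ and weights $\lambda_1,\ldots,\lambda_m > 0$ with
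\[
    \sum_i \lambda_i u^i = 0
    \quad \text{and} \quad
    \sum_i \lambda_i u^i (u^i)^T = I_n.
\]
\end{proposition}

Unit vectors and positive weights satisfying these two identities are called a \emph{John decomposition}. Taking traces gives $\sum_i \lambda_i = n$.

\section{Inscribed Ellipsoids of Maximal Volume}
\label{sec:main}

This section contains the whole proof of Theorem~\ref{thm:main}. We treat the inequality and its equality case first, then the range in which it can be improved, and finally the extremal bodies.

Let $K$ and $E$ be as in the theorem, and take $u^i$ and $\lambda_i$ from Proposition~\ref{prop:john}. Write $E = c + A\B^n$, where $A$ is symmetric and positive semidefinite of rank $k$. Then $\vol_k(E) = \vol_k(\rho \B^k)$, where $\rho$ is the geometric mean of the $k$ positive eigenvalues of $A$. The inequality of arithmetic and geometric means gives
\begin{equation} \label{eq:means}
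    k \rho \leq \tr(A)
    \quad \text{and} \quad
    k \rho^2 \leq \tr(A^2),
\end{equation}
each with equality only if $E$ is a Euclidean $k$-ball. We define
\[
    a_i \coloneqq 1 - c^T u^i
    \quad \text{and} \quad
    b_i \coloneqq \norm{A u^i}.
\]
A hyperplane supporting $K$ at $u^i$ also supports $\B^n$. Together with $K \subset -sK$, this shows $-s \leq x^T u^i \leq 1$ for all $x \in K$. The extreme values of $x^T u^i$ on $E$ are $c^T u^i \pm b_i$, so
\begin{equation} \label{eq:slack}
    0 \leq b_i \leq a_i
    \quad \text{and} \quad
    b_i \leq s + 1 - a_i.
\end{equation}
Lastly, the identities of a John decomposition yield
\begin{equation} \label{eq:moments}
\begin{aligned}
    \sum_i \lambda_i a_i & = n,
    & \qquad \sum_i \lambda_i a_i u^i & = -c, \\
    \sum_i \lambda_i a_i^2 & = n + \norm{c}^2,
    & \qquad \sum_i \lambda_i b_i^2 & = \tr(A^2).
\end{aligned}
\end{equation}

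\begin{lemma} \label{lem:bound}
We have $\rho \leq r$, with equality if and only if (i) and (ii) in Theorem~\ref{thm:main} hold.
\end{lemma}
\begin{proof}
If $\mu = \frac{s+1}{2}$, then adding the two upper bounds in \eqref{eq:slack} gives $b_i \leq \mu$. Hence,
\begin{equation} \label{eq:first}
    k \rho^2
    \leq \sum_i \lambda_i b_i^2
    \leq \mu \sum_i \lambda_i b_i
    \leq \mu \sum_i \lambda_i a_i
    = n \mu
    = k r^2.
\end{equation}

If $\mu = \frac{n+1}{k+1}$, let $d_i \coloneqq \norm{u^i + \frac{c}{n}}$. By the first line of \eqref{eq:moments}, we have $\sum_i \lambda_i a_i d_i^2 = n - \frac{\norm{c}^2}{n}$. Using $\sum_i \lambda_i A u^i = 0$, $b_i \leq a_i$, and the Cauchy--Schwarz inequality, we obtain
\begin{equation} \label{eq:second}
    k \rho
    \leq \tr(A)
    = \sum_i \lambda_i \left( u^i + \frac{c}{n} \right)^T A u^i
    \leq \sum_i \lambda_i a_i d_i
    \leq \sqrt{n^2 - \norm{c}^2}.
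\end{equation}
Adding the square of this inequality to
\begin{equation} \label{eq:third}
    k \rho^2
    \leq \sum_i \lambda_i b_i^2
    \leq \sum_i \lambda_i a_i^2
    = n + \norm{c}^2
\end{equation}
gives $k(k+1)\rho^2 \leq n(n+1)$, that is, $\rho \leq r$.

Clearly, (i) implies $\rho = r$. Conversely, let $\rho = r$. Then there is equality throughout \eqref{eq:first}, or throughout \eqref{eq:second} and \eqref{eq:third}. Either way, $k\rho^2 = \tr(A^2)$, which is (i), and $a_i = b_i$ for all $i$. Moreover, all non-zero $a_i$ have a common value $a$. Indeed, equality in \eqref{eq:first} forces $b_i \in \{0,\mu\}$. Equality in the last step of \eqref{eq:second} forces the $d_i$ with $a_i \neq 0$ to coincide, and $d_i^2 = 1 + \frac{\norm{c}^2}{n^2} + \frac{2}{n}(1-a_i)$ determines $a_i$.

Since $A u^i = 0$ whenever $a_i = 0$, it follows from \eqref{eq:moments} that
\[
    -Ac = \sum_i \lambda_i a_i A u^i = a \sum_i \lambda_i A u^i = 0
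    \quad \text{and} \quad
    n + \norm{c}^2 = \tr(A^2) = n\mu.
\]
Thus, $c^T x = \norm{c}^2 = n(\mu-1)$ for all $x \in c + A\B^n$, which is (ii).
\end{proof}

A different combination of the two bounds in \eqref{eq:slack} is stronger for small $s$.

\begin{lemma} \label{lem:small}
With $\sigma \coloneqq \frac{n(s-1)}{2}$, we have $k \rho^2 \leq n + \sigma^2$.
\end{lemma}
\begin{proof}
Let $\theta \coloneqq \min\{1,\norm{c}\}$. Then $a_i$ is the sum of the non-negative numbers $1-\theta$ and $\theta - c^T u^i$, so \eqref{eq:slack} gives
\[
    b_i^2 \leq a_i b_i \leq (1-\theta) a_i + (\theta - c^T u^i)(s + c^T u^i).
\]
Summing with the weights $\lambda_i$, we get
\[
    k \rho^2
    \leq (1-\theta) n + \theta s n - \norm{c}^2
    \leq n + 2 \sigma \theta - \theta^2
    \leq n + \sigma^2.
    \qedhere
\]
\end{proof}

If $s \in (1,1+\frac{2}{n})$, then $\sigma \in (0,1)$ and $\mu = \frac{s+1}{2}$, so $n + \sigma^2 < n + \sigma = k r^2$. The bound in Theorem~\ref{thm:main} is therefore not best possible for these $s$. It remains to attain it for all others.

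We say that finitely many $y^i \in \R^\ell$, $\ell \leq n$, with weights $\lambda_i > 0$ form a \emph{partial decomposition} in $\R^\ell$ if
\[
    \sum_i \lambda_i = n,
    \qquad
    \sum_i \lambda_i y^i = 0,
    \qquad
    \sum_i \lambda_i y^i (y^i)^T = I_\ell.
\]
Suppose that $q_i \geq 0$ and that $p \coloneqq \sum_i \lambda_i q_i \in [n-\ell]$. Replacing each $y^i$ by the $2p$ vectors
\begin{equation} \label{eq:lift}
    y^i \pm \sqrt{q_i} \, e^{\ell+j}, \quad j \in [p],
    \quad \text{each of weight } \frac{\lambda_i}{2p},
\end{equation}
gives a partial decomposition in $\R^{\ell+p}$: the signs cancel all new first and mixed second moments, and each new diagonal entry is $\frac{1}{p} \sum_i \lambda_i q_i = 1$. We call this \emph{lifting by the $q_i$}. If $p = 0$, then all $q_i$ vanish and lifting means doing nothing. Passing to higher dimensions is a familiar device for decompositions of the identity; see \cite[Lemma~2.1]{Iv} and \cite{IvFun} for related constructions. The truncation in the next proof is the one applied to simplices in \cite[Example~3.5]{BrGr}.

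\begin{lemma} \label{lem:body}
Let $s \geq 1$, and let $y^i \in \B^\ell$ be the vectors of a partial decomposition in $\R^\ell$. Then there is a polytope $K \in \CK^n$ in John position with $s_J(K) \leq s$ and
\[
    K \cap \R^\ell = \{ x \in \R^\ell : -s \leq x^T y^i \leq 1 \text{ for all } i \}.
\]
\end{lemma}
\begin{proof}
We lift by $q_i \coloneqq 1 - \norm{y^i}^2$, for which $p = n - \ell$. The result is a John decomposition whose set of vectors $U$ projects orthogonally onto the set of the $y^i$. The polytope
\[
    K \coloneqq \{ x \in \R^n : -s \leq x^T u \leq 1 \text{ for all } u \in U \}
\]
thus has the stated section. It also satisfies $\B^n \subset K \subset -sK$ and $U \subset \bd(K)$, so Proposition~\ref{prop:john} completes the proof.
\end{proof}

\begin{example} \label{ex:tight}
Let $k$, $s$, $\mu$, and $r$ be as in Theorem~\ref{thm:main} with $s \notin (1,1+\frac{2}{n})$, and let $c \coloneqq \sqrt{n(\mu-1)} \, e^{k+1}$. Then some $K \in \CK^n$ in John position with $s_J(K) = s$ contains $c + r\B^k$.
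\end{example}
\begin{proof}
Let $v^1,\ldots,v^{k+1}$ be the vertices of a regular simplex inscribed in $\B^k$, so that $\sum_j v^j = 0$, $\sum_j v^j (v^j)^T = \frac{k+1}{k} I_k$, and $(v^i)^T v^j = -\frac{1}{k}$ for $i \neq j$. Define
\[
    y^0 \coloneqq \frac{c}{\norm{c}^2},
    \quad
    \lambda_0 \coloneqq \frac{\norm{c}^2}{\mu},
    \qquad
    y^j \coloneqq \frac{\mu}{r} v^j - \frac{c}{n},
    \quad
    \lambda_j \coloneqq \frac{n}{(k+1)\mu}
    \quad (j \in [k+1]),
\]
and $\ell \coloneqq k+1$. If $s = 1$, and hence $c = 0$, we omit $y^0$ and take $\ell \coloneqq k$.

This is a partial decomposition in $\R^\ell$. The weights sum to $\frac{\norm{c}^2 + n}{\mu} = n$, and $\sum_j \lambda_j y^j = \frac{c}{\mu} - \frac{c}{\mu} = 0$. The matrix $\sum_j \lambda_j y^j (y^j)^T$ is diagonal, with its first $k$ entries equal to $\frac{n\mu}{k r^2} = 1$ and, for $s > 1$, its last entry equal to $\frac{1}{\mu} + \frac{\mu-1}{\mu} = 1$. The vectors lie in $\B^\ell$, since
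\[
    \norm{y^j}^2 = \frac{(k+1)\mu - 1}{n} \quad (j \in [k+1])
    \qquad \text{and} \qquad
    \norm{y^0}^2 = \frac{1}{n(\mu-1)},
\]
where $\mu \leq \frac{n+1}{k+1}$ always holds and $\mu \geq 1 + \frac{1}{n}$ holds for $s \geq 1 + \frac{2}{n}$.

Let $K$ be given by Lemma~\ref{lem:body}. For $x = c + rz$ with $z \in \B^k$, we have $x^T y^0 = 1$ and
\[
    x^T y^j = \mu z^T v^j + 1 - \mu \in [1 - 2\mu, 1] \subset [-s,1]
    \quad (j \in [k+1]).
\]
Hence, $c + r\B^k \subset K$.

Finally, $(y^1)^T y^j = -\frac{1}{n}$ for all $j \neq 1$. The point $w \coloneqq -s y^1/\norm{y^1}^2$ thus satisfies $w^T y^1 = -s$ and $w^T y^j = \frac{s}{(k+1)\mu-1}$ for $j \neq 1$. The latter value lies in $(0,1]$ because $k \geq 1$ and $s \leq n$. So $w \in K$, and therefore $-w/s_J(K) \in K$. Taking the inner product with $y^1$ shows $s_J(K) \geq s$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

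\section{The Case of Small Asymmetry}
\label{sec:small}

The upper bound in Theorem~\ref{thm:small} is Lemma~\ref{lem:small}, so only an extremal body is missing. We obtain it by lifting three vectors in the plane. In contrast to Example~\ref{ex:tight}, the ball is not perpendicular to the line through the origin and its center.

\begin{example} \label{ex:small}
Let $k \in [n-2]$, $s \in (1,1+\frac{2}{n})$, and $\sigma \coloneqq \frac{n(s-1)}{2}$. Then some $K \in \CK^n$ in John position with $s_J(K) = s$ contains a Euclidean $k$-ball of radius $\rho \coloneqq \sqrt{(n+\sigma^2)/k}$.
\end{example}
\begin{proof}
Let $\alpha \coloneqq \frac{1-\sigma}{\rho} \in (0,1)$ and $\beta \coloneqq \sqrt{1-\alpha^2}$, and consider the orthonormal basis $f \coloneqq (\alpha,\beta)$, $g \coloneqq (\beta,-\alpha)$ of $\R^2$. For numbers $t_1 > 0 > t_2$ with $t_1 t_2 = -(n+1)$, to be chosen below, define
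\[
    y^0 \coloneqq f,
    \quad
    \lambda_0 \coloneqq \frac{n}{n+1},
    \qquad
    y^j \coloneqq \frac{t_j g - f}{n},
    \quad
    \lambda_j \coloneqq \frac{n^2}{|t_j| (t_1 - t_2)}
    \quad (j \in [2]).
\]
Since $\lambda_1 + \lambda_2 = \frac{n^2}{n+1}$, $\lambda_1 t_1 + \lambda_2 t_2 = 0$, and $\lambda_1 t_1^2 + \lambda_2 t_2^2 = n^2$, this is a partial decomposition in $\R^2$. For $c \coloneqq \sigma f$, the slacks $a_j \coloneqq 1 - c^T y^j$ are $a_0 = 1 - \sigma$ and $a_1 = a_2 = \frac{s+1}{2}$, and they satisfy $\sum_j \lambda_j a_j^2 = n + \sigma^2 = k\rho^2$. Writing $y^j = (y^j_1,y^j_2)$, we set
\[
    q_j \coloneqq \frac{a_j^2}{\rho^2} - (y^j_1)^2
    \quad \text{and} \quad
    q_j' \coloneqq 1 - \frac{a_j^2}{\rho^2} - (y^j_2)^2.
\]
Then
\begin{equation} \label{eq:q}
    q_0 = q_0' = 0,
    \qquad
    \sum_j \lambda_j q_j = k-1,
    \qquad
    \sum_j \lambda_j q_j' = n-k-1.
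\end{equation}
We now choose $t_1$ and $t_2$ such that all $q_j$ and $q_j'$ are non-negative.

For $k \geq 2$, take $t_1 = -t_2 = \sqrt{n+1}$. Then $\lambda_1 = \lambda_2$, so \eqref{eq:q} shows that $q_1 + q_2$ and $q_1' + q_2'$ are at least $\frac{2(n+1)}{n^2}$. This suffices, because
\[
    |q_1 - q_2| = |q_1' - q_2'| = \frac{4 \alpha \beta \sqrt{n+1}}{n^2} \leq \frac{2(n+1)}{n^2}.
\]

For $k = 1$, take $t_{1,2} = \gamma \pm \sqrt{\gamma^2 + n + 1}$ with $\gamma \coloneqq \frac{\alpha}{\beta}$. Then $y^1_1 = -y^2_1$, so $q_1 = q_2$, and both vanish by \eqref{eq:q}. From $\alpha^2 \leq \frac{1}{n}$ we get $\gamma^2 \leq \frac{1}{n-1}$. As $n \geq 3$, it follows that $t_j^2 \leq \frac{(n+1)^2}{n-1} \leq n^2 - 1$, and hence $q_j' = 1 - \norm{y^j}^2 \geq 0$ for $j \in [2]$.

Lifting by the $q_j$ as in \eqref{eq:lift} gives a partial decomposition in $\R^{k+1}$. A vector $y$ arising from $y^j$ has $\norm{y}^2 = 1 - q_j' \leq 1$, so Lemma~\ref{lem:body} provides a body $K$ in John position with $s_J(K) \leq s$. The orthogonal projection of $y$ onto the $k$-space $V \coloneqq \{ x \in \R^{k+1} : x_2 = 0 \}$ has norm $a_j/\rho$. Every point $x$ of the $k$-ball $E \coloneqq c + \rho(\B^n \cap V)$ therefore satisfies
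\[
    x^T y \in [c^T y^j - a_j, c^T y^j + a_j] = [1 - 2a_j, 1] \subset [-s,1].
\]
Thus, $E \subset K$. Applying Lemma~\ref{lem:small} to $K$ and $E$ finally gives $s_J(K) \geq s$.
\end{proof}

\begin{remark} \label{rem:candidate}
The $k$-balls proposed as extremal in \cite[Example~3.9]{BrGr} have radius $\sqrt{(n + \tau^2\sigma^2)/k}$, where $0 < \tau < 1$ for $s \in (1,1+\frac{2}{n})$; see \cite[Lemma~3.8]{BrGr}. By Example~\ref{ex:small}, they are not extremal for $k \leq n-2$. They are extremal in the plane by \cite[Theorem~1.5]{BrGr}, so the assumption $k \leq n-2$ cannot simply be dropped from Theorem~\ref{thm:small}. We have not determined the optimal bound for $k = n-1 \geq 2$ and $s \in (1,1+\frac{2}{n})$.
\end{remark}

\end{document}
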